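\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\CC}{\mathcal C}
\newcommand{\PS}{\mathcal P}
\newcommand{\QS}{\mathcal Q}
\newcommand{\ZS}{\mathcal Z}
\newcommand{\BF}{\mathbf F}
\newcommand{\BE}{\mathbf E}
\newcommand{\BD}{\mathbf D}
\newcommand{\BN}{\mathbf N}
\newcommand{\HH}{\mathrm H}
\newcommand{\HBM}{\mathrm H^{\mathrm{BM}}}
\newcommand{\phihat}{\hat\phi}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
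\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Lefschetz $(1,1)$-theorem for singular tropical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integral tropical homology classes of codimension one tropical
cycles on a rational polyhedral space with arbitrary singularities. They form the
kernel of an explicit refinement of the eigenwave. For tropical manifolds this is
the theorem of Jell, Rau and Shaw. We also find the exact class of singularities for
which the eigenwave itself suffices. It is described by the vanishing of local
tropical homology below the diagonal, and for spaces defined over $\Q$ this
description holds in every codimension. A singular tropical quartic surface shows
that the refinement is needed even for projective hypersurfaces.
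\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a smooth complex projective variety, the Lefschetz $(1,1)$-theorem recognises the
classes of divisors by the vanishing of certain periods. Resolution of singularities
yields a homological version for Weil divisors on singular varieties
\cite[\S 7]{Jan}. The aim of this paper is to find the corresponding statement for
singular spaces in tropical geometry.

Let $X$ be a rational polyhedral space of dimension $n$, and let $\HBM_{p,q}(X,\Z)$
be the Borel--Moore version of its tropical homology \cite{IKMZ}. A tropical cycle
of dimension $k$ has a fundamental class in $\HBM_{k,k}(X,\Z)$. We call such classes
\emph{cycle classes}. Mikhalkin and Zharkov \cite{MZ} showed that they are
annihilated by the wave homomorphism
\[
\phihat\colon \HBM_{k,k}(X,\Z)\to \HBM_{k+1,k-1}(X,\R).
\]
Jell, Rau and Shaw proved the converse for $k=n-1$ when $X$ is a tropical manifold
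\cite[Theorem 1.1]{JRS}. Amini and Piquerez proved it for all $k$, with rational
coefficients, when $X$ is smooth, projective and rationally triangulable
\cite[Theorem 1.1]{AP1}. Both proofs rest on Poincar\'e duality. This duality is
known for some non-matroidal fans \cite{Aks,AP3}, but it fails already for two
lines crossing in the plane. On a general tropical space the method of \cite{JRS}
reaches only the classes of Cartier divisors.

Here we allow arbitrary singularities. The space $X$ need not be balanced, of pure
dimension, or compact. Our standing assumptions are that $X$ has a polyhedral
structure and is regular at infinity. The second assumption concerns only the way
in which $X$ meets the boundary of its charts, and it holds for all tropical
manifolds. In Definition~\ref{def:psi} we introduce a \emph{refined wave
homomorphism} $\psi$.

\begin{thm}\label{thm:I}
Let $X$ be a rational polyhedral space of dimension $n$. A class
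$\alpha\in\HBM_{n-1,n-1}(X,\Z)$ is the fundamental class of a tropical cycle if and
only if $\psi(\alpha)=0$.
\end{thm}

The condition is a finite linear system. Represent $\alpha$ by a cellular cycle
$\sum a_\tau\otimes\tau$, and on each cell $\tau$ integrate the linear map
$v\mapsto v\wedge a_\tau$ to an affine map $g_\tau$. Then $\psi(\alpha)=0$ means
that the constants of integration can be chosen so that, for each cell $\rho$
separately, the chain $(g_\tau|_\rho)_{\tau\supset\rho}$ is the boundary of an
$n$-chain around $\rho$ whose coefficients are integral affine functions on $\rho$.

Next we ask for which singularities the wave alone is enough. The answer extends to
all codimensions. Write $\Sigma_x$ for the tangent fan at a point $x$ of sedentarity
zero, and consider the local condition
\begin{equation}\tag{$\mathrm V_k$}
\HBM_{p,q}(\Sigma_x,\Z)=0\qquad\text{for all $x$ and all $k\le q<p$.}
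\end{equation}
Condition $(\mathrm V_n)$ is empty, and $(\mathrm V_{n-1})$ concerns only the
bidegree $(n,n-1)$. Tropical manifolds satisfy all these conditions, and so do many
spaces without Poincar\'e duality, see Subsection~\ref{sub:hyp}. In
Definition~\ref{def:Theta} we extend $\phihat$ to a \emph{total wave} $\Theta$,
whose further terms involve the exterior powers of the $\Q$-vector space $\R$.

\begin{thm}\label{thm:II}
Suppose that $X$ satisfies $(\mathrm V_k)$. Then the cycle classes in
$\HBM_{k,k}(X,\Z)$ form the kernel of $\Theta$. If moreover $k=n-1$ or $X$ is
defined over $\Q$, then they form the kernel of $\phihat$.
\end{thm}

This contains the two theorems quoted above. The hypothesis on the singularities is
optimal in every codimension.

\begin{thm}\label{thm:III}
Let $\Sigma$ be a fan of pure dimension $d$ and let $c\ge1$. The following are
equivalent.
\begin{enumerate}
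\item[\rm(1)] The fan $\Sigma$ satisfies $(\mathrm V_{d-c})$.
\item[\rm(2)] For every $s\ge0$ and every $X$ which is defined over $\Q$ and locally
isomorphic to open subsets of $\T^s\times\Sigma$, all classes of codimension at most
$c$ in the kernel of $\phihat$ are cycle classes.
\end{enumerate}
For $c=1$ the equivalence also holds without the words ``defined over $\Q$''.
\end{thm}

To prove these theorems we lift a class to a chain with larger coefficients, and
filter the coefficients by a degree which measures how far they are from being
tangent to the cells. The cycles of degree zero are the tropical cycles. A partition
of unity shows that lowering a positive degree is a local problem, which we solve on
unimodular fans. The outcome is Theorem~\ref{thm:criterion}, which characterises the
cycle classes of dimension $k$ under $(\mathrm V_{k+1})$ and implies the three
statements above. In codimension at least two we give no criterion for spaces which
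violate $(\mathrm V_{k+1})$.

Several ingredients have antecedents. Our coefficient sequence and partition of
unity generalise the exponential sequence and the extension of rational functions in
\cite[Sections 3 and 4]{JRS}. The use of exterior powers of affine functions is
suggested by Milnor $K$-theory, compare \cite{Liu}. Real constants are treated as
independent parameters, as in Kontsevich's approach described in \cite{Zha}. The
local complexes in Subsection~\ref{sub:fans} are versions of the cubical complexes
of \cite{AP2}. Our filtration of the chains of a fan is related to the Deligne
resolution of \cite{AP3} and to its extension to singular fans by Mikami \cite{Mik}.

In the last section we give applications. For surfaces, Theorem~\ref{thm:I} becomes
a statement about the periods of $2$-forms which are defined away from the vertices.
We use it to show that the theorem of Jell, Rau and Shaw does not hold verbatim for
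singular projective hypersurfaces.

\begin{thm}\label{thm:IV}
There is a tropical quartic surface $X\subset\T\mathbb P^3$ with $\HH_{2,0}(X,\R)=0$,
and hence with $\phihat=0$ on $\HH_{1,1}(X,\Z)$, together with a class in
$\HH_{1,1}(X,\Z)$ no non-zero multiple of which is a cycle class.
\end{thm}

\section{Preliminaries}

We follow the conventions of \cite[Section 2]{JRS}. In particular
$\T=[-\infty,\infty)$, and a rational polyhedron has rational slopes but an
arbitrary real position. An integral affine function has integer slopes and a real
constant term. A \emph{fan} is a finite rational polyhedral fan in some $\R^r$, or
its support. Tensor products and exterior powers of abelian groups are taken
over~$\Z$.

\subsection{Polyhedral spaces and tangent fans}

Throughout, $X$ is a rational polyhedral space of dimension $n$ with a finite
polyhedral structure $\CC$. We assume that $X$ is \emph{regular at infinity}, as in
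\cite{MZ}. This means that each point has a chart which sends it to
$(-\infty,\dots,-\infty,0)$ and identifies a neighbourhood with an open subset of
$\T^s\times\Sigma$, for some fan $\Sigma$. A change between two such charts at the
point permutes the coordinate directions $e_1,\dots,e_s$ of $\T^s$.

The points with $s=0$ form an open subset $X^\circ$. For $x\in X^\circ$ the fan in
the chart is the \emph{tangent fan} $\Sigma_x$. Likewise, the tangent fan of a fan
$\Sigma$ at a point $v$ is written $\Sigma_v$. We say that $X$ is \emph{defined
over} $\Q$ if, in some atlas, the translation parts of the transition maps and the
constants in the inequalities defining the cells are rational.

For a polyhedron $\sigma$ whose relative interior lies in the stratum $\R^r_I$ of a
chart, let $\LL(\sigma)$ be its tangent space and $\LL_\Z(\sigma)$ its tangent
lattice. An orientation of $\sigma$ determines a generator $\Lambda_\sigma$ of the
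top exterior power of $\LL_\Z(\sigma)$. We write $\Aff(\sigma)$ for the group of
integral affine functions on $\sigma\cap\R^r_I$. The integral multi-tangent spaces
of a cell $\sigma$ are
\[
\BF_p(\sigma)=\Big(\sum_{\sigma'\supset\sigma}\ext^p\LL(\sigma')\Big)\cap\ext^p\Z^r_I,
\]
where $\sigma'$ runs over cells of the same sedentarity and the sum is formed in the
real exterior algebra. For a rational polyhedron $\sigma$ contained in a cell,
$\BF_p(\sigma)$ denotes the group of the smallest such cell. All the spaces
$\LL(\sigma')$ contain $\LL(\sigma)$. Hence a splitting
$\Z^r_I=\LL_\Z(\sigma)\oplus N$ gives
\begin{equation}\label{eq:split}
\BF_\bullet(\sigma)=\ext\LL_\Z(\sigma)\otimes\BN_\bullet(\sigma),
\end{equation}
where $\BN_\bullet(\sigma)\subset\ext N$ is a graded subgroup stable under
contraction with integral linear forms.

\subsection{Polyhedral chains}

A \emph{coefficient system} $\mathbf M$ assigns an abelian group to each cell,
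together with compatible maps $\mathbf M(\sigma)\to\mathbf M(\tau)$ for the faces
$\tau$ of $\sigma$. A \emph{polyhedral $q$-chain} is a locally finite sum
$\sum w_\sigma\otimes\sigma$ over oriented rational polyhedra of dimension $q$, each
contained in a cell, with $w_\sigma\in\mathbf M(\sigma)$. Chains are identified under
subdivision. Their homology is denoted by $\HH_q(X,\mathbf M)$. By the usual
invariance under subdivision, it is also computed by the cellular chains on all
cells of $\CC$, and by the locally finite chains of a stratified triangulation, see
\cite[Section 2.2]{MZ} and \cite[Remark 2.8]{JRS}. Thus
$\HH_q(X,\BF_p)=\HBM_{p,q}(X,\Z)$. A \emph{tropical cycle} of dimension $k$ is a
closed $k$-chain $\sum\omega_\sigma\Lambda_\sigma\otimes\sigma$ with weights
$\omega_\sigma\in\Z$.

We omit integer coefficients from the notation for the homology of fans. A class in
$\HBM_{p,q}(X,\Z)$ has a germ in $\HBM_{p,q}(\Sigma_x)$ at every $x\in X^\circ$.
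Comparing cellular complexes gives
\begin{equation}\label{eq:product}
\HBM_{p,q}(\R^s\times\Sigma)=\bigoplus_{a=0}^s\ext^a\Z^s\otimes\HBM_{p-a,q-s}(\Sigma).
\end{equation}

Softness of sheaves on $X$ is a local property \cite[II.3.4]{God}. A sheaf is
therefore soft if, for every open subset $U$ of a chart and every compact
$K\subset U$, each section over $U$ agrees near $K$ with a section of compact
support in $U$. The sheaves of polyhedral chains are soft, because a chain can be cut
off by intersecting its polyhedra with a finite union of boxes. Here a \emph{box} is
a product of intervals in~$\T$.

\subsection{The eigenwave homomorphism}

Take the barycentric subdivision of a locally finite subdivision of $X$ into compact
polyhedra, and order the vertices of each simplex by the dimension of the
corresponding polyhedra. The eigenwave \cite{MZ}, \cite[Definition 2.9]{JRS} is
induced by
\begin{equation}\label{eq:wave}
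\phihat\big(w\otimes[x_0,\dots,x_q]\big)
=\big(w\wedge(x_q-x_{q-1})\big)\otimes[x_0,\dots,x_{q-1}],
\end{equation}
where $w$ and $x_q$ are first projected to the stratum of $x_{q-1}$.

\section{An exponential sequence for chains}

\subsection{The total wave}

Let $A=\bigoplus_iA^i$ be the exterior algebra of the abelian group $\R$. Thus
$A^0=\Z$, $A^1=\R$, and $A^i$ is a $\Q$-vector space for $i\ge1$. In the graded
commutative ring $A\otimes\ext\Z^r$ put
\[
\exp(x)=\prod_{j=1}^r(1+e_jx_j)\qquad\text{for }x=(x_1,\dots,x_r)\in\R^r,
\]
where $x_j\in A^1$. This is the exponential of the even element $\sum e_jx_j$, so it
is independent of the basis, and $\exp(x+y)=\exp(x)\exp(y)$. For $k\in\Z$ and a cell
$\sigma$ define
\[
\BE_k(\sigma)=\exp(x)\cdot\bigoplus_{i\ge0}A^i\otimes\BF_{k+i}(\sigma),
\]
where $x$ is any point of the affine span of $\relint\sigma$. By \eqref{eq:split}
the choice of $x$ is irrelevant. A transition map $y\mapsto My+b$ acts by
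$\exp(b)\cdot\ext M$. The maps to faces are given by inclusion and, if the
sedentarity increases, by projection. This makes $\BE_k$ a coefficient system.

The conditions $i\ge i_0$ define a filtration of $\BE_k$ with graded pieces
$A^i\otimes\BF_{k+i}$. Writing $\BE_k^+$ for the part with $i\ge1$, we get an exact
sequence
\begin{equation}\label{eq:exp}
0\to\BE_k^+\to\BE_k\to\BF_k\to0 .
\end{equation}
On a fan we can take $x=0$ for all cones, and then
$\BE_k=\bigoplus_iA^i\otimes\BF_{k+i}$.

\begin{defn}\label{def:Theta}
The \emph{total wave} $\Theta\colon\HBM_{k,k}(X,\Z)\to\HH_{k-1}(X,\BE_k^+)$ is the
connecting map of \eqref{eq:exp}. A \emph{lift} of a class $\alpha$ is a preimage in
$\HH_k(X,\BE_k)$. It exists if and only if $\Theta(\alpha)=0$.
\end{defn}

\begin{prop}\label{prop:wave}
The projection $\BE_k^+\to\R\otimes\BF_{k+1}$ sends $\Theta$ to $\pm\phihat$. If
$k=n-1$ or $X$ is defined over $\Q$, then $\Theta$ and $\phihat$ have the same
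kernel.
\end{prop}

\begin{proof}
Lift $w\otimes[x_0,\dots,x_k]$ to $\exp(x_k)w\otimes[x_0,\dots,x_k]$. This commutes
with passing to any face that contains $x_k$. On the remaining face the discrepancy
is $\exp(x_{k-1})(\exp(x_k-x_{k-1})-1)w$, after projection to the stratum of
$x_{k-1}$. Its image in $\R\otimes\BF_{k+1}$ is the coefficient in \eqref{eq:wave},
up to a sign depending only on $k$. This proves the first claim.

If $k=n-1$, then $\BE_k^+=\R\otimes\BF_n$ and so $\Theta=\pm\phihat$. Suppose that
$X$ is defined over $\Q$. As $\ext^2\Q=0$, the groups
$\exp(x)(\BF_k(\sigma)\oplus\Q\otimes\BF_{k+1}(\sigma))$ with $x$ rational form a
subsystem of $\BE_k$. It is an extension of $\BF_k$ by $\Q\otimes\BF_{k+1}$ whose
connecting map becomes $\pm\phihat$ over $\R$. Rational homology injects into real
homology, so every class in $\ker\phihat$ lifts to this subsystem.
\end{proof}

\subsection{The degree of a chain}

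An integral affine function $f=u+t$ on $\R^r$, with linear part $u$ and constant
term $t\in A^1$, acts on $A\otimes\ext\Z^r$ by $\iota_u+t$. Here $\iota_u$ is the
odd derivation which extends $u$ and vanishes on $A$. These operators have square
zero, so they define an action of $\ext\Aff(\R^r)$. We have
\[
f\cdot\exp(x)w=\exp(x)\big(f(x)w+\iota_uw\big),
\]
which shows that the action is compatible with changes of chart.

Let $\sigma\subset X^\circ$ be a rational polyhedron of dimension $q$ contained in a
cell. Put
\[
\BD_p(\sigma)=\{w\in\BF_p(\sigma)\mid v\wedge w=0\text{ for all }v\in\LL_\Z(\sigma)\}
=\Lambda_\sigma\otimes\BN_{p-q}(\sigma).
\]
An element of $\BE_k(\sigma)$ has \emph{degree at most $m$} if it is a sum of
elements $a\cdot\exp(x)w$ with $a\in\ext^i\Aff(\R^r)$, $w\in\BD_{k+i}(\sigma)$ and
$i\le m$. Note that $\exp(x)w$ does not depend on $x\in\sigma$.

\begin{lemma}\label{lem:degree}
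Every element of $\BE_k(\sigma)$ has degree at most $n-k$, and
$a\otimes w\mapsto a\cdot\exp(x)w$ induces an isomorphism
\[
\ext^m\Aff(\sigma)\otimes\BD_{k+m}(\sigma)\cong\gr^m\BE_k(\sigma)
\]
onto the graded piece of degree $m$. The map to a face $\tau$ does not increase the
degree, and on graded pieces it is $a\otimes w\mapsto a|_\tau\otimes w$.
\end{lemma}

\begin{proof}
Take $x=0$ and choose a splitting as in \eqref{eq:split}. Then
$\Aff(\R^r)=\Aff(\sigma)\oplus N^*$. The group $A\otimes\ext\LL_\Z(\sigma)$ is the
free module over $\ext\Aff(\sigma)=A\otimes\ext\LL_\Z(\sigma)^*$ generated by
$\Lambda_\sigma$. Hence the action gives an isomorphism
\begin{equation}\label{eq:sum}
\bigoplus_{m\ge0}\ext^m\Aff(\sigma)\otimes\BD_{k+m}(\sigma)\cong\BE_k(\sigma).
\end{equation}
The elements of $N^*$ map $\BD_p(\sigma)$ to $\BD_{p-1}(\sigma)$. So the part of
degree at most $m$ is the sum of the summands with index at most $m$, and a factor
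from $N^*$ in $a$ lowers the degree. Since $\BD_p=0$ for $p>n$, the first claims
follow. For the last one, take $x\in\tau$ and use $\BD_p(\sigma)\subset\BD_p(\tau)$.
\end{proof}

If $\dim\sigma=k$, the elements of degree zero are the integer multiples of
$\exp(x)\Lambda_\sigma$.

We call a chain with coefficients in $\BE_k$ \emph{regular} if near each point, in a
chart $\T^s\times\Sigma$ at that point, it comes from a chain on $\Sigma$ with
coefficients in $\BE_{k-s}$ by means of
\begin{equation}\label{eq:regular}
w\otimes\tau\mapsto(e_1\wedge\dots\wedge e_s\wedge w)\otimes(\T^s\times\tau).
\end{equation}
This is no condition on $X^\circ$. The map \eqref{eq:regular} commutes with
$\partial$ up to sign, because the projections to the faces at infinity kill
$e_1\wedge\dots\wedge e_s$. By \eqref{eq:sum} it preserves the degree, which we
measure on $X^\circ$.

Let $\PS^m_q$ be the sheaf of regular $q$-chains of degree at most $m$. It is soft,
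since cutting by boxes preserves regularity and degree. Put
\[
\QS^m_q=\PS^m_q/\PS^{m-1}_q,\qquad
\ZS^m_q=\ker(\partial\colon\QS^m_q\to\QS^m_{q-1}).
\]
The sections of $\QS^m_q$ are chains with coefficients in
$\ext^m\Aff(\sigma)\otimes\BD_{k+m}(\sigma)$. Near a point at infinity their
polyhedra and affine functions are pulled back from $\Sigma$.

\begin{lemma}\label{lem:regular}
Every class in $\HH_k(X,\BE_k)$ is represented by a regular cycle.
\end{lemma}

\begin{proof}
For coefficients in $\BF_\bullet$ the map \eqref{eq:regular} induces an isomorphism
on homology by \cite[Lemma 5.8]{JRS} and its proof. The same holds for $\BE_k$, by
the filtration with graded pieces $A^i\otimes\BF_{k+i}$. So the inclusion of regular
chains into all chains is a quasi-isomorphism of bounded complexes of soft sheaves,
and it remains one on global sections.
\end{proof}

\section{Tropical cycle class map}

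In this section we characterise the cycle classes of dimension $k$ under
$(\mathrm V_{k+1})$, and deduce Theorems~\ref{thm:II} and~\ref{thm:III}.

\subsection{Partitions of unity}

A polytope with irrational vertices need not have a triangulation with rational
slopes. The following lemma provides a substitute for barycentric coordinates.

\begin{lemma}\label{lem:basis}
Let $\Phi\subset\Aff(\R^r)$ be finite, let $\varepsilon>0$, and let $C$ be a positive
integer multiple of $\varepsilon$. There are a subdivision of $[-C,C]^r$ into
rational polytopes and finitely many continuous functions $h_j$ on $[-C,C]^r$ with
the following properties.
\begin{enumerate}
\item[\rm(1)] On each polytope $\sigma$ the $h_j$ are integral affine and not all
zero, and the non-zero restrictions $h_j|_\sigma$ are linearly independent over
$\Z$. Every $f\in\Phi$ restricts to an integer combination of them and does not
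change sign on $\sigma$.
\item[\rm(2)] The support of each $h_j$ lies in a cube of side $2\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\subset\Aff(\R^r)$ be the subgroup generated by $\Phi$, the coordinates $x_i$
and the constant $\varepsilon$. Then $M=\Z^r\oplus\Gamma$, where $\Gamma\subset\R$
is a free abelian group with a finite basis $(t_a)$. Evaluation identifies $\R^r$
with the fibre of
\[
\pi\colon\Hom(M,\R)\to\Hom(\Gamma,\R)
\]
over the inclusion $t\colon\Gamma\to\R$. As $t$ is injective, it lies in no proper
rational subspace.

Choose an integer $d$ with $d\varepsilon>|t_a|$ for all $a$. Regard the elements
\[
f\in\Phi,\qquad x_i-l\varepsilon\quad(l\in\Z,\ |l|\le C/\varepsilon),\qquad
d\varepsilon\pm t_a
\]
of $M$ as linear forms on $\Hom(M,\R)$. By toric resolution \cite[Section 2.6]{Ful}
there is a complete unimodular fan on whose cones none of them changes sign. Our
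polytopes are the sets $\sigma=\delta\cap\R^r$, where $\delta$ is a cone whose
relative interior meets $[-C,C]^r$. Let $u_j$ be the primitive generators of the
rays. Let $h_j$ be the conewise linear function with value $1$ on $u_j$ and $0$ on
the other generators.

By unimodularity, the $h_j$ with $u_j\in\delta$ form a basis of the group of
restrictions of elements of $M$ to $\delta$. The other $h_j$ vanish on $\delta$. For
(1) it remains to see that an element $f\in M$ which vanishes on $\sigma$ vanishes on
$\delta$. Let $S$ be the span of $\delta$. The rational subspace $\pi(S)$ contains
$t$, so $\pi|_S$ is surjective. The polytope $\sigma$ contains an open subset of the
fibre of $\pi|_S$ over $t$. Hence $f|_S$ is the pull-back of a rational linear form
which vanishes at $t$, and such a form is zero.

For (2), take a point of $\relint\delta$ in $[-C,C]^r$ and a grid cube
$\prod_i[l_i\varepsilon,(l_i+1)\varepsilon]\subset[-C,C]^r$ containing it. The
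inequalities of linear forms
\[
l_i\varepsilon\le x_i\le(l_i+1)\varepsilon,\qquad -d\varepsilon\le t_a\le d\varepsilon
\]
hold at this point and therefore on all of $\delta$. It follows that
$\langle\varepsilon,u_j\rangle>0$ for $u_j\in\delta$, and that the cube contains both
$\sigma$ and the point with coordinates
$\varepsilon\langle x_i,u_j\rangle/\langle\varepsilon,u_j\rangle$. This point depends
only on $j$, which proves (2).
\end{proof}

\begin{prop}\label{prop:soft}
For $m\ge1$ and all $q$, the sheaf $\ZS^m_q$ is soft.
\end{prop}

\begin{proof}
Let $U$ be open in a chart $\T^s\times\Sigma\subset\T^r$, let $K\subset U$ be
compact, and let $\xi\in\ZS^m_q(U)$. Cover $K$ by finitely many open boxes $W$ which
are bounded above and meet $\T^s\times\Sigma$ inside $U$. We choose them so that
$\xi|_W$ is a finite sum, whose polyhedra and coefficients are written with integral
affine functions not involving the coordinates that are unbounded on $W$. Let $\Phi$
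be the set of all these functions.

Apply Lemma~\ref{lem:basis}, with $C$ so large that the finite endpoints of all the
boxes lie in $(-C,C)$. Extend the subdivision to $[-\infty,C]^r$ by adding the
polyhedra $\sigma+[-\infty,0]^I$ whenever $x_i=-C$ on $\sigma$ for all $i\in I$.
Extend the $h_j$ by composing with the retraction $x\mapsto(\max(x_i,-C))_i$.
Property (1) still holds on every polyhedron contained in $W$, for the functions
attached to $W$. By (2), the supports of the $h_j$ become arbitrarily small in the
compact metrisable space $[-\infty,\infty]^r$ when $\varepsilon$ is small and $C$ is
large. So we may assume that each support which meets $K$ lies in one of the boxes.

For a set $J$ of $m$ indices put $h_J=\bigwedge_{j\in J}h_j$. Let $S_J$ be the union
of the polyhedra $\sigma$ with $h_J|_\sigma\ne0$. If $S_J$ meets $K$, then it lies in
one of the boxes, because $m\ge1$. On a $q$-dimensional polyhedron $\sigma$ in a box,
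property (1) gives a unique expression
\[
\xi_\sigma=\sum_{J\colon h_J|_\sigma\ne0}h_J|_\sigma\otimes w_{\sigma,J},
\qquad w_{\sigma,J}\in\BD_{k+m}(\sigma),
\]
for the coefficient of $\xi$. When $S_J$ meets $K$, let $\xi_J$ be the chain with
coefficients $h_J|_\sigma\otimes w_{\sigma,J}$ on the polyhedra with
$h_J|_\sigma\neq0$. It is a section of $\QS^m_q$ with compact support in $U$.

We check that $\partial\xi_J=0$ at a face $\tau$ of sedentarity zero. This is clear
if $h_J|_\tau=0$. Otherwise all polyhedra containing $\tau$ lie in $S_J$. By
Lemma~\ref{lem:degree} and the independence in (1), the coefficient of $\tau$ in
$\partial\xi_J$ is the $h_J$-component of its coefficient in $\partial\xi$, and so it
is zero. The sum of the $\xi_J$ is thus a compactly supported section of $\ZS^m_q$.
It agrees with $\xi$ on every polyhedron which meets $K$, and hence near $K$.
\end{proof}

\subsection{Chains on unimodular fans}\label{sub:fans}

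Let $\Delta$ be a unimodular fan with support $\Sigma$, and let $\Delta_q$ be its set
of $q$-dimensional cones. For $\rho\in\Delta$ consider the complexes
\[
C_{p,q}(\rho)=\bigoplus_{\sigma\in\Delta_q,\ \sigma\supset\rho}\BF_p(\sigma),
\qquad
D_{p,q}(\rho)=\bigoplus_{\sigma\in\Delta_q,\ \sigma\supset\rho}\BD_p(\sigma).
\]
The first one computes $\HBM_{p,\bullet}(\Sigma_v)$ for $v\in\relint\rho$, and the
second one is a subcomplex.

Reducing modulo $A^{>0}$ in Lemma~\ref{lem:degree}, we obtain a filtration of
$\BF_p(\sigma)$ with graded pieces $\ext^m\LL_\Z(\sigma)^*\otimes\BD_{p+m}(\sigma)$.
For $\eta\in\Delta_m$ let $h_\eta$ be the wedge product of the conewise linear
functions dual to the rays of $\eta$. The $h_\eta$ with $\eta\subset\sigma$ form a
basis of $\ext^m\LL_\Z(\sigma)^*$, and the others vanish on $\sigma$. So
$C_{p,\bullet}(\rho)$ has a finite increasing filtration with
\begin{equation}\label{eq:graded}
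\gr^mC_{p,\bullet}(\rho)=\bigoplus_{\eta\in\Delta_m,\ \rho+\eta\in\Delta}
D_{p+m,\bullet}(\rho+\eta).
\end{equation}
Its first step, for $m=0$, is the subcomplex $D_{p,\bullet}(\rho)$.

\begin{lemma}\label{lem:inj}
If $\Sigma$ satisfies $(\mathrm V_{k+1})$, then
$\HH_q(D_{p,\bullet}(\rho))\to\HH_q(C_{p,\bullet}(\rho))$ is injective for all
$\rho\in\Delta$ and all $k\le q<p$.
\end{lemma}

\begin{proof}
We use descending induction on $p$. Both complexes vanish for $p>\dim\Sigma$. Let
$m\ge1$ and $\rho'\in\Delta$. By induction, $\HH_{q+1}(D_{p+m,\bullet}(\rho'))$
injects into $\HH_{q+1}(C_{p+m,\bullet}(\rho'))$. The latter group is zero since
$k+1\le q+1<p+m$. By \eqref{eq:graded}, the quotient
$C_{p,\bullet}(\rho)/D_{p,\bullet}(\rho)$ has no homology in degree $q+1$. The claim
follows from the long exact sequence.
\end{proof}

\subsection{A criterion for cycle classes}

Let $\tilde\alpha\in\HH_k(X,\BE_k)$ be a lift of $\alpha$, and let $x\in X^\circ$. In
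a chart with origin $x$, the germ of $\tilde\alpha$ splits into components
\[
\alpha^i_x\in A^i\otimes\HBM_{k+i,k}(\Sigma_x),\qquad i\ge0,
\]
where $\alpha^0_x$ is the germ of $\alpha$. For a lattice point $v\in\Sigma_x$ we can
restrict $\alpha_x^0$ to a neighbourhood of $v$ and multiply its coefficients by $v$.
This defines a class $v\wedge\alpha^0_x\in\HBM_{k+1,k}((\Sigma_x)_v)$.

\begin{defn}
The lift $\tilde\alpha$ is \emph{admissible} if for all $x\in X^\circ$
\begin{enumerate}
\item[(A1)] $\alpha^i_x=0$ for all $i\ge1$, and
\item[(A2)] $v\wedge\alpha^0_x=0$ for all lattice points $v\in\Sigma_x$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:criterion}
Every cycle class in $\HBM_{k,k}(X,\Z)$ has an admissible lift. If $X$ satisfies
$(\mathrm V_{k+1})$, then conversely every class with an admissible lift is a cycle
class.
\end{thm}

\begin{proof}
Lift a tropical cycle $\sum\omega_\sigma\Lambda_\sigma\otimes\sigma$ to
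$\sum\omega_\sigma\exp(x_\sigma)\Lambda_\sigma\otimes\sigma$, where $x_\sigma$ is any
point of the affine span of $\sigma$. This chain is closed. Indeed, at a face $\tau$
the polyhedra of smaller sedentarity contribute nothing, since the projection kills
$\Lambda_\sigma$, and for the others we can take a common point
$x_\sigma\in\relint\tau$. Near $x\in X^\circ$ we can take $x_\sigma=x$, which gives
(A1). Condition (A2) holds because $v\wedge\Lambda_\sigma=0$ for every cone $\sigma$
containing $v$.

For the converse, use Lemma~\ref{lem:regular} to represent an admissible lift by a
regular cycle $c$, of degree at most $m$ say. If $m=0$, then the image of $c$ in the
chains with coefficients in $\BF_k$ is a tropical cycle. It therefore suffices to
lower the degree when $m\ge1$. Let $\bar c\in\ZS^m_k(X)$ be the leading term of $c$.

\emph{Step 1: The cycle $\bar c$ is a boundary in $\QS^m_\bullet$ near every
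$x\in X^\circ$.} Take $x$ as the origin, and choose a unimodular fan $\Delta$ with
support $\Sigma_x$ on which the germ of $c$ is cellular. Write $c=\sum_ic_i$ with
cycles $c_i\in A^i\otimes C_{k+i,k}(0)$, so that $c_i$ represents $\alpha^i_x$. For a
cone $\sigma$ we have
$\ext^m\Aff(\sigma)=\bigoplus_iA^i\otimes\ext^{m-i}\LL_\Z(\sigma)^*$. Hence the germs
in $\QS^m_\bullet$ which are cellular for $\Delta$ form the complex
\[
\bigoplus_{i=0}^m\ \bigoplus_{\eta\in\Delta_{m-i}}A^i\otimes D_{k+m,\bullet}(\eta).
\]
Let $\bar c_{i,\eta}$ be the components of $\bar c$.

Suppose that $w\in\BD_\bullet(\sigma)$ and that $\eta,\eta'$ are faces of $\sigma$
with $\dim\eta'\le\dim\eta$. The identity
$v\wedge\iota_uw'=u(v)w'-\iota_u(v\wedge w')$, valid for all multivectors $w'$, shows
that $\Lambda_\eta\wedge(h_{\eta'}\cdot w)$ is $\pm w$ if $\eta'=\eta$ and is zero
otherwise. The sign does not depend on $\sigma$. Since $c$ has degree at most $m$,
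expanding its coefficients according to \eqref{eq:sum} gives
\[
\bar c_{i,\eta}=\pm\Lambda_\eta\wedge c_i\qquad\text{in }A^i\otimes C_{k+m,k}(\eta).
\]
The right hand side is a boundary in $A^i\otimes C_{k+m,\bullet}(\eta)$. For $i\ge1$
this follows from (A1). For $i=0$ the cone $\eta$ has dimension $m\ge1$, and it
follows from (A2) applied to the generator of a ray of $\eta$. By
Lemma~\ref{lem:inj} and the flatness of $A^i$, the cycle $\bar c_{i,\eta}$ is then a
boundary in $A^i\otimes D_{k+m,\bullet}(\eta)$.

\emph{Step 2: The same holds near a point at infinity.} In a chart
$\T^s\times\Sigma$, the cycle $c$ comes from a cycle $c'$ on $\Sigma$ by means of
\eqref{eq:regular}. On homology this map is the inclusion of the summand $a=s$ in
\eqref{eq:product}, and it commutes with $v\wedge{}$ up to sign. Looking at a nearby
point $(y,0)\in\R^s\times\Sigma$, we see that $\Sigma$ satisfies
$(\mathrm V_{k-s+1})$ and that $c'$ satisfies (A1) and (A2) at the origin. Now apply
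Step 1 to $c'$ and use \eqref{eq:regular} again.

\emph{Step 3: Conclusion.} We have shown that $\bar c$ is a global section of the
sheaf $\partial\QS^m_{k+1}\cong\QS^m_{k+1}/\ZS^m_{k+1}$. By
Proposition~\ref{prop:soft} it is the boundary of a global section of $\QS^m_{k+1}$.
This section lifts to some $b\in\PS^m_{k+1}(X)$, as $\PS^{m-1}_{k+1}$ is soft. The
regular cycle $c-\partial b$ represents the same lift and has degree at most $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Condition $(\mathrm V_k)$ implies $(\mathrm V_{k+1})$. It also implies that the
groups in (A1) and (A2) vanish, so every lift is admissible. By
Theorem~\ref{thm:criterion} the cycle classes form the kernel of $\Theta$. The
second claim follows from Proposition~\ref{prop:wave}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:III}]
If $\Sigma$ satisfies $(\mathrm V_{d-c})$, then by \eqref{eq:product} every space
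modelled on $\T^s\times\Sigma$ satisfies $(\mathrm V_k)$ for all $k\ge d+s-c$. So (2)
follows from Theorem~\ref{thm:II}. For $c=1$ no rationality is used, since in
codimension zero every class is a cycle class.

Conversely, suppose that $0\neq\beta\in\HBM_{p,q}(\Sigma_y)$ with $y\in\Sigma$ and
$d-c\le q<p$. Put $s=p-q$ and $X=\R^s\times\Sigma_y$. This space is defined over $\Q$
and locally isomorphic to open subsets of $\T^s\times\Sigma$. In the notation of
\eqref{eq:product}, the class $\alpha=1\otimes\beta$ lies in $\HBM_{p,p}(X,\Z)$, and
its codimension is $d-q\le c$. As $X$ is a fan, the sequence \eqref{eq:exp} splits
and $\phihat(\alpha)=0$. However $e_1\wedge\alpha=e_1\otimes\beta\ne0$, so (A2) fails
at the origin for every lift. By Theorem~\ref{thm:criterion}, $\alpha$ is not a cycle
class.
\end{proof}

\section{The refined wave homomorphism}

In this section we prove Theorem~\ref{thm:I}. Let $\CC^\circ$ be the set of cells of
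sedentarity zero. For $\rho\in\CC^\circ$ consider the cellular boundary map
\[
\partial_\rho\colon\bigoplus_{\sigma\in\CC_n,\ \sigma\supset\rho}\BF_n(\sigma)
\to\bigoplus_{\tau\in\CC_{n-1},\ \tau\supset\rho}\BF_n(\tau)
\]
and its cokernel $B_\rho$. The kernel of $\partial_\rho$ consists of the balanced
weights around $\rho$. For $x\in\relint\rho$ the group $\HBM_{n,n-1}(\Sigma_x)$ is a
subgroup of $B_\rho$. Put
\[
W(\CC)=\coker\Big(\bigoplus_{\tau\in\CC^\circ_{n-1}}\R\otimes\BF_n(\tau)\to
\bigoplus_{\rho\in\CC^\circ}\Aff(\rho)\otimes B_\rho\Big),
\]
where real numbers are regarded as constant functions.

\begin{defn}\label{def:psi}
Represent $\alpha\in\HBM_{n-1,n-1}(X,\Z)$ by a cellular cycle
$a=\sum a_\tau\otimes\tau$. For $\tau\in\CC^\circ_{n-1}$ choose a \emph{primitive} of
$a_\tau$, that is, an element $g_\tau\in\Aff(\tau)\otimes\BF_n(\tau)$ with linear
part $v\mapsto v\wedge a_\tau$. For $\rho\in\CC^\circ$ let
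$[g]_\rho\in\Aff(\rho)\otimes B_\rho$ be the class of
$(g_\tau|_\rho)_{\tau\supset\rho}$. The \emph{refined wave homomorphism} is
\[
\psi\colon\HBM_{n-1,n-1}(X,\Z)\to W(\CC),\qquad\alpha\mapsto([g]_\rho)_\rho .
\]
\end{defn}

This is well defined. Primitives are unique up to constants. If $a=\partial b$, we
can choose primitives $h_\sigma$ of the $b_\sigma$ and take $g=\partial h$, for which
all $[g]_\rho$ vanish.

\begin{proof}[Proof of Theorem \ref{thm:I}]
Condition $(\mathrm V_n)$ always holds. By Theorem~\ref{thm:criterion} it suffices to
show that $\psi(\alpha)=0$ if and only if $\alpha$ has an admissible lift.

Let $\tau\in\CC^\circ$ and $w\in\BE_{n-1}(\tau)$. Since $\BF_p=0$ for $p>n$, we can
write
\[
\exp(-x)w=a_\tau+g_\tau(x)\in\BF_{n-1}(\tau)\oplus(\R\otimes\BF_n(\tau))
\qquad\text{for }x\in\tau\cap X^\circ.
\]
Then $g_\tau(x+v)=g_\tau(x)+v\wedge a_\tau$. In this way the preimages of $a_\tau$ in
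$\BE_{n-1}(\tau)$ correspond to its primitives, compatibly with restriction to faces.
On cells at infinity we have $\BF_n=0$, and preimages are unique. Thus the cellular
chains lifting $a$ correspond to the families $g$ of primitives. Such a chain $(a,g)$
is closed if and only if $\sum_\tau\pm g_\tau|_\rho=0$, with the incidence signs, for
all $\rho\in\CC^\circ_{n-2}$. This holds if all $[g]_\rho$ vanish, because
$\partial^2=0$. Every lift of $\alpha$ is represented by a closed chain of this form.

It remains to see that a closed chain $(a,g)$ is admissible if and only if all
$[g]_\rho$ vanish. For $x\in\relint\rho$, the class $\alpha^1_x$ is the value of
$[g]_\rho$ at $x$, taken in $\R\otimes B_\rho$. So (A1) says that all these values
are zero. The linear part of $[g]_\rho$ sends $v\in\LL_\Z(\rho)$ to
$v\wedge\alpha^0_x\in B_\rho$, so it vanishes if (A2) holds. Conversely, let
$v\in\Sigma_x$ be any lattice point. Then $x+tv$ lies in the relative interior of a
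single cell $\rho'$ for small $t>0$. We have $v\in\LL_\Z(\rho')$, and
$v\wedge\alpha_x^0$ is the image of $v$ under the linear part of $[g]_{\rho'}$. So
(A2) says exactly that all linear parts are zero. An element of
$\Aff(\rho)\otimes B_\rho$ is determined by one value and its linear part, which
completes the proof.
\end{proof}

\section{Corollaries and Examples}

We begin with two consequences of Theorem~\ref{thm:II}. We then exhibit singular
spaces to which it applies, and end with the case of surfaces.

\begin{cor}\label{cor:man}
On a tropical manifold defined over $\Q$, the cycle classes in $\HBM_{k,k}(X,\Z)$
form the kernel of $\phihat$ for every $k$.
\end{cor}

\begin{proof}
By Poincar\'e duality \cite[Proposition 5.5]{JRS}, the groups $\HBM_{p,q}$ of a
matroidal fan of dimension $n$ vanish for $q\ne n$. Hence tropical manifolds satisfy
$(\mathrm V_0)$.
\end{proof}

\begin{cor}
Suppose that $X$ satisfies $(\mathrm V_k)$. If a non-zero multiple of
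$\alpha\in\HBM_{k,k}(X,\Z)$ is a cycle class, then so is $\alpha$. In particular all
torsion classes are cycle classes.
\end{cor}

\begin{proof}
The target of $\Theta$ is a $\Q$-vector space.
\end{proof}

The hypothesis cannot be dropped. The fan $\Sigma=\{x=\pm y\}\subset\R^2$ has
$\HBM_{1,0}(\Sigma)=\Z/2\Z$. By the proof of Theorem~\ref{thm:III}, the surface
$\R\times\Sigma$ carries a torsion class which is not a cycle class.

\subsection{Skeleta and tropical hypersurfaces}\label{sub:hyp}

\begin{prop}\label{prop:skeleton}
If the support of a unimodular fan satisfies $(\mathrm V_0)$, then so does each of
its skeleta.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:inj}, the complexes $D_{p,\bullet}(\rho)$ of the fan are exact in
degrees $q<p$. For a simplicial fan, $\BD_p(\sigma)$ is the saturation of the span of
the $\Lambda_\eta$, where $\eta\supset\sigma$ runs over the cones of dimension $p$.
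So for the $d$-skeleton these complexes are unchanged if $p\le d$, and zero if $p>d$.
By \eqref{eq:graded}, the complexes $C_{p,\bullet}(\rho)$ of the skeleton are exact
in degrees $q<p$.
\end{proof}

\begin{cor}
Let $X$ be a tropical hypersurface in a smooth tropical toric variety, regular at
infinity. Suppose that every polytope of the dual subdivision has a unimodular normal
fan with respect to the lattice of its affine span. Then the kernel of $\phihat$
consists of the cycle classes in codimension one, and in every codimension if $X$ is
defined over $\Q$.
\end{cor}

\begin{proof}
Each tangent fan is the product of a linear space with the codimension one skeleton
of a complete unimodular fan. Apply Proposition~\ref{prop:skeleton},
formula~\eqref{eq:product} and Theorem~\ref{thm:II}.
\end{proof}

For example, the dual subdivision may contain lattice cubes and prisms over smooth
polygons. Such hypersurfaces do not satisfy Poincar\'e duality locally.

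\subsection{Singular tropical surfaces}

Let $n=2$. We call a cell of $\CC^\circ$ \emph{bounded} if it is a compact subset of
$X^\circ$. A \emph{weak $2$-form} $\Omega$ is a family of homomorphisms
$\Omega_\sigma\colon\BF_2(\sigma)\to\R$, indexed by the edges and two-dimensional
cells in $\CC^\circ$, which is compatible with the face maps and vanishes on
unbounded cells. No condition is imposed at the vertices. For a class $\alpha$
represented by $\sum a_\tau\otimes\tau$, the \emph{period} of $\Omega$ is
\[
\int_\alpha\Omega=\sum_{\tau\text{ bounded}}\Omega_\tau(\vec\tau\wedge a_\tau),
\]
where $\vec\tau$ is the vector from the tail of the edge $\tau$ to its head.

\begin{cor}\label{cor:periods}
A class $\alpha\in\HBM_{1,1}(X,\Z)$ has a non-zero multiple which is a cycle class if
and only if the periods of all weak $2$-forms along $\alpha$ vanish.
\end{cor}

\begin{proof}
If $\dim\rho\ge1$, then $B_\rho$ is finite. So $W(\CC)$ is the sum of a finite group
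and the real vector space
\[
\coker\Big(\bigoplus_\tau\R\otimes\BF_2(\tau)\to\bigoplus_v\R\otimes B_v\Big),
\]
where $v$ runs over the vertices in $X^\circ$. A linear form on this vector space is
a family of maps $\omega_{v,\tau}\colon\BF_2(\tau)\to\R$ for $v\in\tau$, subject to
two conditions. The first is $\sum_{v\in\tau}\omega_{v,\tau}=0$. It says that
$\omega_{v,\tau}=\pm\Omega_\tau$, with the incidence sign, for a map $\Omega_\tau$
which is zero if $\tau$ is unbounded. The second is vanishing on the images of the
$\partial_v$. It says that adjacent edges of a two-dimensional cell induce the same
form on it. Hence these linear forms are the weak $2$-forms. Their values on
$\psi(\alpha)$ are the periods, since $g_\tau$ increases by $\vec\tau\wedge a_\tau$
along $\tau$. Now apply Theorem~\ref{thm:I}.
\end{proof}

\begin{example}[A quartic whose wave vanishes]
Let $X\subset\T\mathbb P^3$ be the tropical quartic surface defined by
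\[
\max(0,\ 4x,\ 4y-12,\ 4z,\ 3x+y,\ x+y+z).
\]
It is regular at infinity, since its Newton polytope is the whole simplex of size
$4$. The term $f_0=x+y+z$ is maximal on the tetrahedron $P$ with vertices
\[
v_0=(0,0,0),\quad v_1=(1,5,2),\quad v_2=(-1,3,-2),\quad v_3=(-3,3,0).
\]
The facets of $P$ correspond to the terms $0$, $4y-12$, $4z$ and $3x+y$. The region
of the term $4x$ is the simplicial cone $\{x\ge0,\ x\ge y,\ x\ge z\}$, which meets
$P$ only in $v_0$. In particular exactly three facets of $X$ meet along each edge of
$P$.

We first show that $\HH_{2,0}(X,\R)=0$. This group is generated by the classes
$\Lambda_\sigma\otimes[\mathrm{pt}]$, where the point lies in a facet $\sigma$. For
an unbounded facet the class is zero, as the point can be moved to infinity. Every
facet outside $\partial P$ is unbounded, because the segment joining any two
exponents other than $(1,1,1)$ lies in the boundary of the Newton polytope. The three
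facets of the region of $4x$ contain $v_0$, and their bivectors span $\ext^2\R^3$. So
the classes of the three facets of $P$ through $v_0$ vanish as well. The class of the
fourth facet of $P$ vanishes by the balancing relation along one of its edges.

Next we define a weak $2$-form $\Omega$, which is zero outside $\partial P$. On the
facet $\{f_i=f_0\}$ of $P$ let it be the restriction of $\det(\xi,\cdot,\cdot)$,
where $\xi$ is any vector with $d(f_i-f_0)(\xi)=1$. The restriction does not depend
on $\xi$. On the edge $\{f_i=f_j=f_0\}$ use a vector $\xi$ which satisfies this
equation for both $i$ and $j$. Such a vector is tangent to the third facet
$\{f_i=f_j\}$, so the form restricts to zero there, as required. This defines
$\Omega$ on any polyhedral structure of $X$.

Let $\gamma$ be the path in $X$ which rises vertically from $(0,0,-\infty)$ to $v_0$,
follows the edge from $v_0$ to $v_3$, and descends vertically to $(-3,3,-\infty)$.
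Choose a polyhedral structure in which $\gamma$ is a union of edges. Along $[v_0,v_3]$
we have $\BF_1=\Z^3$, and the projection to the boundary kills $e_3$. Hence
$e_3\otimes\gamma$ defines a class $\alpha\in\HH_{1,1}(X,\Z)$. On $[v_0,v_3]$ the
maximal terms are $0$, $4z$ and $f_0$, so we can take $\xi=-e_1$. We find
\[
\int_\alpha\Omega=\det(-e_1,\ v_3-v_0,\ e_3)=-3 .
\]
By Corollary~\ref{cor:periods}, no non-zero multiple of $\alpha$ is a cycle class.
This establishes Theorem~\ref{thm:IV}.
\end{example}

\end{document}
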